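\documentclass[a4paper, 11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\title{\sffamily\bfseries Hilbert's tenth problem with prescribed coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
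Koymans and Pagano proved that Hilbert's tenth problem is undecidable over every infinite finitely generated commutative ring $R$, if arbitrary coefficients from $R$ are allowed. We determine exactly which coefficients are needed, and we replace commutativity by any polynomial identity. The problem with coefficients in a finitely generated subring $C$ is decidable if and only if $R$ has an endomorphism with finite image that fixes $C$. This includes Hilbert's own formulation, with integer coefficients. We also determine all finitely generated commutative rings over which $\Z$ is Diophantine.
\end{abstract}

\section{Introduction}
\subsection{History of the problem}
Hilbert's tenth problem asks for an algorithm that decides whether a polynomial equation with integer coefficients has a solution in $\Z$. No such algorithm exists, because every recursively enumerable subset of $\Z^r$ is Diophantine. This is the MRDP theorem \cite{DPR, Ma}.

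Denef and Lipshitz \cite{DL} conjectured that $\Z$ is Diophantine over the ring of integers $O_K$ of every number field $K$. This was proved by Koymans--Pagano \cite{KP}, and again by Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS}. Using work of Eisentr\"ager \cite{Eis}, Koymans and Pagano deduced their main theorem: for an infinite finitely generated commutative ring $R$, solvability in $R$ of equations \emph{with coefficients in $R$} is undecidable.

Since then, the problem over $\Q$ has been solved by OpenAI \cite{OAI}. Bhargava--Burungale \cite{BB1, BB2} have shown that $\Z$ is Diophantine in $\Q$, in totally real number fields and, given the $abc$ conjecture, in all number fields. We shall not use these results.

The theorem of Koymans and Pagano leaves three questions.
\begin{itemize}
\item Which coefficients are needed? Integer coefficients suffice for rings of $S$-integers in number fields \cite[Section 6]{Mar}. They do not suffice for $\FF_p[t]$, where one may set $t = 0$. With a predicate for non-constant elements, undecidability is known for polynomial rings \cite{PZ}; see also \cite{PPV}.
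\item Is commutativity needed? Earlier results cover rings whose additive group is finitely generated and some related classes \cite{GMO}, as well as free algebras and certain group algebras \cite{KM}.
\item For which finitely generated rings does the statement of Denef and Lipshitz hold? The closest result is the classification, by Aschenbrenner--Kh\'elif--Naziazeno--Scanlon \cite{AKNS}, of the commutative ones that are bi-interpretable with $\Z$. It concerns first-order formulas.
\end{itemize}

\subsection{Our results}
All rings are associative and unital. A \emph{PI ring} is a ring satisfying an identity
\begin{equation}
\label{ePI}
X_1 \cdots X_d = \sum_{1 \neq \sigma \in S_d} a_\sigma X_{\sigma(1)} \cdots X_{\sigma(d)}, \qquad a_\sigma \in \Z.
\end{equation}
Commutative rings are PI, and so are all subrings of matrix rings over them. A \emph{system over $C$} is a finite set of equations built from unknowns and elements of $C$ by ring operations. When a system is the input of an algorithm, its coefficients are written in terms of fixed generators of $C$.

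\begin{theorem}
\label{tMain1}
Let $R$ be a finitely generated PI ring and let $C \subseteq R$ be a finitely generated subring. Solvability in $R$ of systems over $C$ is decidable if and only if some ring endomorphism of $R$ fixes $C$ pointwise and has finite image.
\end{theorem}

The case where $R$ is commutative and $C = R$ is \cite[Theorem 1.1]{KP}. At the other extreme, $C$ is the image of $\Z$. For example, the problem with integer coefficients is undecidable over $\FF_p[t, 1/(t^p - t)]$, but decidable over $\FF_{p^2}[t, 1/(t^p - t)]$. If inequations are allowed, then there are no infinite exceptions.

\begin{theorem}
\label{tMain2}
Let $R$ be an infinite finitely generated PI ring. Then the existential theory of $R$ in the language of rings, without parameters, is undecidable.
\end{theorem}

Our last theorem gives the exact range of validity of \cite[Theorem 1.2]{KP}. Call two minimal primes $\pp, \pp'$ of a commutative ring $R$ \emph{adjacent} if $R/(\pp + \pp')$ is infinite.

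\begin{theorem}
\label{tMain3}
Let $R$ be a finitely generated commutative ring containing $\Z$. Then $\Z$ is Diophantine over $R$ if and only if
\begin{itemize}
\item[(a)] $R$ has no idempotents other than $0$ and $1$,
\item[(b)] $R \otimes \Q$ is reduced, and
\item[(c)] any two minimal primes of residue characteristic $0$ are joined by a chain of adjacent minimal primes.
\end{itemize}
\end{theorem}

The chain in $(c)$ may pass through components of positive characteristic. As an example, $\Z$ is Diophantine over $\Z[x, y]/(x^2 - 2x)$, but not over $\Z[x]/(x^2 - 2x)$.

In characteristic $0$, all three proofs use the theorem of Koymans and Pagano on $O_K$. For commutative rings of characteristic $0$, Theorems \ref{tMain1} and \ref{tMain2} follow from it by standard arguments. Their new content is in positive characteristic and in the non-commutative case.

\subsection{Working without a parameter}
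In characteristic $p$ one usually encodes $n \in \N$ by means of $t^n$, where $t$ is a carefully chosen coefficient. If $C$ is finite, then $t$ has to be an unknown. It may then have huge degree, be a high $p$-th power, and have no simple zero. If $R$ is non-commutative, we moreover see only the eigenvalues of our unknowns. These lie in function fields of unbounded genus.

We therefore construct one formula that defines the powers of $t$, up to constant factors, for every non-constant $t$ and in all extensions of bounded degree. First we define the Frobenius orbit of $t$. Castelnuovo's inequality makes this step uniform. Then we force an unknown $u$ to have degree much smaller than $Q \deg t$, and to be congruent to a power of $t$ modulo $t^Q - t$. The exponent can be reduced to absolute value at most $Q/2$, and a count of zeros turns the congruence into an equality.

\subsection{Layout of the paper}
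In Section \ref{sRed} we reduce Theorems \ref{tMain1} and \ref{tMain2} to two statements on commutative domains, Theorems \ref{tZero} and \ref{tP}. Section \ref{sBack} collects known results. Theorem \ref{tZero} is proved in Section \ref{sZero} and Theorem \ref{tP} in Section \ref{sP}. In Section \ref{sGlue} we combine both characteristics to prove Theorem \ref{tMain3}.

\section{Initial reductions}
\label{sRed}
A \emph{Diophantine formula} $\varphi(\mathbf{x})$ over $C$ asserts that a given system over $C$ in $\mathbf{x}, \mathbf{y}$ has a solution $\mathbf{y}$. We call the entries of $\mathbf{y}$ \emph{witnesses}. Such formulas are preserved by homomorphisms that respect the coefficients. A subset of $R^r$ is \emph{Diophantine over $R$} if it is defined by a Diophantine formula over $R$. Domains are always commutative, and $0 \in \N$.

\begin{theorem}
\label{tZero}
Let $D$ be a finitely generated domain of characteristic $0$. There is a Diophantine formula $\zeta_D(x)$ over $\Z$ that holds in $\Z$ for all $x \in \Z$, and holds in $D$ only for $x \in \Z$.
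\end{theorem}

\begin{theorem}
\label{tP}
Let $D$ be a finitely generated domain of characteristic $p > 0$ and let $n \geq 1$. From a system $f$ over $\Z$ one can compute a Diophantine formula $\Phi_f(t)$ over $\Z$ with the following properties.
\begin{itemize}
\item[(i)] If $f$ is solvable in $\Z$, then $\Phi_f(t)$ holds in the polynomial ring $\Z[t]$.
\item[(ii)] Let $D' \supseteq D$ be a domain that is integral over $D$, with $[\Frac D' : \Frac D] \leq n$. If $\Phi_f(t)$ holds in $D'$ for some $t$ transcendental over $\FF_p$, then $f$ is solvable in $\Z$.
\end{itemize}
\end{theorem}

We assume these two theorems in the rest of this section. We need the following facts on PI rings, both of which are elementary for commutative rings.

\begin{lemma}
\label{lPI}
Let $B$ be a ring generated by $k$ elements and satisfying \eqref{ePI}.
\begin{itemize}
\item[(i)] There are $n \geq 1$, finitely generated domains $D_1, \dots, D_r$ and homomorphisms $\pi_j: B \to M_n(D_j)$ such that $\bigcap_j \ker \pi_j$ is nilpotent.
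\item[(ii)] There is $H = H(k, d)$ such that $B$ is additively spanned by the products $w_1^{e_1} \cdots w_H^{e_H}$, where $e_i \geq 0$ and the $w_i$ are words of length at most $d$ in the generators.
\end{itemize}
\end{lemma}

\begin{proof}
The nil radical of $B$ is nilpotent by the theorem of Razmyslov, Kemer and Braun \cite{Braun}. The quotient is a semiprime PI ring, so it embeds in $M_n(\Lambda)$ for a reduced commutative ring $\Lambda$ \cite[Chapter 13]{McR}. We may take $\Lambda$ to be finitely generated, and we let the $D_j$ be its quotients by its minimal primes. Part $(ii)$ is Shirshov's height theorem \cite{Shir}.
\end{proof}

Let $B$ be a finitely generated PI ring of positive characteristic, and fix $d$ and $\pi_1, \dots, \pi_r$ as above. Call $\mathbf{b} \in B^k$ \emph{degenerate} if, for every $j$ and every word $w$ of length at most $d$, all eigenvalues of $\pi_j(w(\mathbf{b}))$ are algebraic over the prime field.

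\begin{lemma}
\label{lDegenerate}
For every $k$ there is $M$ such that every degenerate $\mathbf{b} \in B^k$ generates a subring with at most $M$ elements.
\end{lemma}

\begin{proof}
The characteristic polynomial of $\pi_j(w(\mathbf{b}))$ has its coefficients in the algebraic closure of the prime field in $\Frac D_j$. This is a finite field. Hence there is a monic polynomial over $\Z$, independent of $\mathbf{b}$, that vanishes at all these matrices. By Lemma \ref{lPI}$(i)$, a fixed power $h$ of it vanishes at all $w(\mathbf{b})$.

Now apply Lemma \ref{lPI}$(ii)$ to the subring generated by $\mathbf{b}$. We may take all $e_i < \deg h$, so this subring is spanned by a bounded number of elements. The lemma follows as $B$ has positive characteristic.
\end{proof}

We shall pass through a statement on pairs of rings. For a ring $A$, let $\delta(A)$ be the least $n \geq 1$ for which there is a homomorphism $A \to M_n(\Qbar)$. If $B$ is a finitely generated PI ring of characteristic $0$, then some $D_j$ has characteristic $0$. Hence $\delta(B)$ is finite by the Nullstellensatz.

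\begin{theorem}
\label{tPair}
Let $C \to A \to B$ be homomorphisms of finitely generated rings, where $B$ is PI. If $B$ has characteristic $0$, assume that $\delta(A) = \delta(B)$. Suppose that no homomorphism $A \to B$ compatible with the maps from $C$ has finite image. Then from a system $f$ over $\Z$ one can compute a system $\Sigma_f$ over $C$ such that
$$
f \text{ is solvable in } \Z \iff \Sigma_f \text{ is solvable in } A \iff \Sigma_f \text{ is solvable in } B.
$$
\end{theorem}

The assumption on $\delta$ is automatic if $A = B$, and also if $B$ is commutative.

\begin{proof}[Proof that Theorems \ref{tZero} and \ref{tP} imply Theorem \ref{tPair}]
Fix generators $c_1, \dots, c_l$ of $C$, and generators $\mathbf{g} = (g_1, \dots, g_k)$ of $A$ that start with their images. Let $\mathfrak{a}$ be the kernel of the resulting map $\Z\langle X_1, \dots, X_k \rangle \to A$. Solvability in $A$ always implies solvability in $B$.

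\emph{Characteristic $0$.} Put $n := \delta(B)$, and choose $\pi: B \to M_n(D)$ with $D \subseteq \Qbar$ finitely generated. For $1 \leq m < n$, the relations $\mathfrak{a}$ have no solution in $M_m(\Qbar)$. By Hilbert's basis theorem, the same holds for a finite subset $\mathcal{R} \subseteq \mathfrak{a}$. Let $\Sigma_f$ consist of
\begin{itemize}
\item the equations $\mathcal{R}(\mathbf{X}) = 0$,
\item the system $f(\mathbf{x})$ and the formulas $\zeta_D(x_i)$,
\item equations saying that all $x_i$ and all witnesses commute with $X_1, \dots, X_k$.
\end{itemize}
If $f$ is solvable in $\Z$, we solve $\Sigma_f$ in $A$ by taking $\mathbf{X} = \mathbf{g}$ and integers for the other unknowns.

Conversely, take a solution in $B$. The matrices $\pi(X_i)$ act irreducibly on $\Qbar^n$, since a proper non-zero invariant subspace would give a smaller solution of $\mathcal{R}$. By Schur's lemma, $\pi$ sends the other unknowns to scalars in $D$. By Theorem \ref{tZero}, the scalars $\pi(x_i)$ form a solution of $f$ in $\Z$.

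\emph{Positive characteristic.} Consider the degenerate tuples $\mathbf{b} \in B^k$ that start with the images of $c_1, \dots, c_l$. By Lemma \ref{lDegenerate}, the kernels of the corresponding maps $\Z\langle X_1, \dots, X_k \rangle \to B$ have index at most $M$. So there are only finitely many such kernels. None of them contains $\mathfrak{a}$, by our hypothesis. Choose a finite set $\mathcal{R} \subseteq \mathfrak{a}$ that is contained in none of them.

Let $\Phi_{f, j}$ be the formula of Theorem \ref{tP} for the domain $D_j$ and the degree bound $n^2$. Let $\Sigma_f$ consist of
\begin{enumerate}
\item[$(S1)$] the equations $X_i = c_i$ for $i \leq l$ and $\mathcal{R}(\mathbf{X}) = 0$;
\item[$(S2)$] for each $j$ and each word $w$ of length at most $d$, a copy of $\Phi_{f, j}(w(\mathbf{X}))$ with its own witnesses, and equations saying that these witnesses and $w(\mathbf{X})$ commute pairwise.
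\end{enumerate}
If $f$ is solvable in $\Z$, take $\mathbf{X} = \mathbf{g}$. We obtain witnesses in $A$ from those in $\Z[t]$ by sending $t$ to $w(\mathbf{g})$.

Conversely, take a solution in $B$, say with $\mathbf{X} = \mathbf{b}$. By $(S1)$, the tuple $\mathbf{b}$ is not degenerate. So some $\pi_j(w(\mathbf{b}))$ has a transcendental eigenvalue $t$ in an algebraic closure $\Omega$ of $\Frac D_j$. This matrix and the images of the corresponding witnesses generate a commutative $D_j$-algebra $\Lambda \subseteq M_n(D_j)$. The $t$-eigenspace contains a common eigenvector of $\Lambda$. This gives a homomorphism of $D_j$-algebras $\Lambda \to \Omega$ sending $\pi_j(w(\mathbf{b}))$ to $t$. Its image $D'$ is a finite $D_j$-module of rank at most $n^2$, and $\Phi_{f, j}(t)$ holds in $D'$. Hence $f$ is solvable in $\Z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tMain1} and \ref{tMain2}]
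Suppose that an endomorphism $\psi$ fixes $C$ and has finite image. A system over $C$ is solvable in $R$ if and only if it is solvable in $\psi(R)$, and this is decidable. If there is no such $\psi$, apply Theorem \ref{tPair} with $A = B = R$, together with the MRDP theorem. This proves Theorem \ref{tMain1}.

In characteristic $0$, Theorem \ref{tMain2} follows from the case $C = \Z$. In positive characteristic, let $\mathbf{g}$ generate $R$ and take $M$ from Lemma \ref{lDegenerate}. As $R$ is infinite, there are $r_0, \dots, r_M \in \Z\langle X_1, \dots, X_k \rangle$ with distinct values at $\mathbf{g}$. Replace $(S1)$ by the inequations $r_i(\mathbf{X}) \neq r_j(\mathbf{X})$ for $i < j$. These hold at $\mathbf{g}$ and exclude all degenerate tuples, which is all that we used about $(S1)$.
\end{proof}

Theorem \ref{tPair} also applies to many rings that satisfy no polynomial identity.

\begin{corollary}
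Let $R$ be a finitely generated ring with a homomorphism $R \to M_n(\Omega)$ of infinite image, where $\Omega$ is a field. Then solvability in $R$ of systems over $R$ is undecidable. If $\Omega$ has characteristic $0$, then integer coefficients suffice.
\end{corollary}

\begin{proof}
In positive characteristic, take $C = A = R$ and let $B$ be the image. In characteristic $0$, the Nullstellensatz shows that $\delta(R)$ is finite. Take $C = \Z$ and $A = R$, and let $B$ be the image of a representation over $\Qbar$ of dimension $\delta(R)$.
\end{proof}

\begin{remark}
We have not been able to remove the assumption $\delta(A) = \delta(B)$ from Theorem \ref{tPair}. The pair $A = \Z$, $B = M_n(\Z)$ would require one reduction that is valid in the rings of integers of all number fields of degree $n$. Theorem \ref{tP} is the analogous statement in positive characteristic.
\end{remark}

\section{Background theory}
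\label{sBack}
\subsection{Known results}
Besides the MRDP theorem, we use the following.

\begin{theorem}
\label{tKP}
Let $K$ be a number field.
\begin{itemize}
\item[(i)] $\Z$ is Diophantine over $O_K$.
\item[(ii)] For each finite place $v$, the set $\{x \in K : v(x) \geq 0\}$ is Diophantine over $K$.
\end{itemize}
\end{theorem}

\begin{proof}
See \cite[Theorem 1.2]{KP} and \cite[Chapter 4]{Shl}.
\end{proof}

For $x, y \in \N$, write $x \mid_p y$ if $y = p^a x$ for some $a \geq 0$.

\begin{theorem}[Pheidas \cite{Ph}]
\label{tPheidas}
For every prime $p$, multiplication is definable in the structure $(\N; 0, 1, +, \mid_p)$ by a positive existential formula.
\end{theorem}

Let $F$ be a function field in one variable over an algebraically closed field $k$, and write $g(F)$ for its genus. Put $\deg_F z := [F : k(z)]$ for $z \notin k$, and $\deg_F z := 0$ for $z \in k$. A non-zero $z$ has $\deg_F z$ zeros, counted with multiplicity, and $\deg_F(z + z') \leq \deg_F z + \deg_F z'$. For a finite extension $F(z)/F$, Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti} gives
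\begin{equation}
\label{eCast}
g(F(z)) \leq [F(z) : F] \cdot \left(g(F) + \deg_{F(z)} z\right).
\end{equation}

\subsection{Operations on formulas}
Over domains, a disjunction of Diophantine formulas is equivalent to one Diophantine formula: multiply each equation of the first system by each equation of the second. If $I$ is an ideal of a Noetherian commutative ring $R$, then the preimage of a Diophantine set over $R/I$ is Diophantine over $R$. We remove coefficients by restriction of scalars.

\begin{lemma}
\label{lFlat}
Let $\Lambda$ be a commutative ring whose additive group is finitely generated. From a Diophantine formula $\varphi(\mathbf{x})$ over $\Lambda$ one can compute a Diophantine formula $\varphi^\flat(\mathbf{x})$ over $\Z$ with the following property. For every commutative ring $A$, the formula $\varphi^\flat(\mathbf{x})$ holds in $A$ if and only if $\varphi(\mathbf{x} \otimes 1)$ holds in $A \otimes \Lambda$.
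\end{lemma}

\begin{proof}
Write $\Lambda = \bigoplus_i (\Z/m_i\Z) e_i$ with $m_i \geq 0$, and write each witness as $\sum_i y_i \otimes e_i$. After expanding, an equation says that the coefficient of each $e_i$ lies in $m_i A$.
\end{proof}

For distinct primes $\ell_1, \ell_2$, let $\nu(x)$ be Denef's formula \cite{Den80}
$$
\exists y, z, w: \quad xw = (\ell_1 y - 1)(\ell_2 z - 1).
$$
It holds in $O_K$ for all $x \neq 0$, by the Chinese remainder theorem. It implies $x \neq 0$ in every domain in which neither $\ell_1$ nor $\ell_2$ is a unit.

\section{Proof of Theorem \ref{tZero}}
\label{sZero}
\subsection{Defining the integers}
By the Nullstellensatz, there is a homomorphism $\phi: D \to O_{K, S}$ for some number field $K$ and some finite set $S$ of finite places. In the formula $\nu$, take $\ell_1$ and $\ell_2$ to be non-units of $O_{K, S}$. They are then non-units of $D$.

Take a Diophantine definition over $K$ of integrality at all $v \in S$. Write its witnesses with a common denominator $m$, clear denominators and add $\nu(m)$. This gives a formula $\iota(x)$ over $O_K$ that holds in $O_K$ for all $x$, and holds in $O_{K, S}$ only for $x \in O_K$.

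Now take a Diophantine definition of $\Z$ over $O_K$, and impose $\iota$ on $x$ and on all its witnesses. Call the result $\varphi(x)$. By Lemma \ref{lFlat}, $\varphi^\flat(x)$ holds in $\Z$ for all $x$. Using the map $D \otimes O_K \to O_{K, S}$, we also see that
\begin{equation}
\label{ePhi}
\varphi^\flat(x) \text{ holds in } D \implies \phi(x) \in \Z.
\end{equation}

It remains to force $x$ to be algebraic. As in \cite{Poonen}, we use the denominators of points on an elliptic curve. Let $K_0$ be the algebraic closure of $\Q$ in $F := \Frac D$, and let $V/K_0$ be a smooth projective variety with function field $F$. Choose an elliptic curve $E/\Q$ that is not a geometric isogeny factor of the Albanese variety of $V$. Every rational map from $V$ to $E$ is constant, so $E(F) = E(K_0)$. After a quadratic twist, we may assume that $E(\Q)$ is infinite (see \cite[Section 1.3 and Lemma 3.2]{KP} for this standard argument). Fix a projective Weierstrass equation for $E$ over $\Z$.

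The divisors of the units of the ring $K_0 D$ are supported on a fixed finite set of prime divisors of $V$. Hence $(K_0 D)^\ast/K_0^\ast$ has finite rank. Choose $J$ larger than this rank. Let $\chi(x)$ assert the existence of $X, Y, Z, a, b, c$ such that $(X : Y : Z)$ satisfies the equation of $E$ and
$$
aX + bY + cZ = 1, \qquad \nu(Z), \qquad \prod_{j = 1}^J (x^2 + j) \text{ divides } Z.
$$

This formula holds in $\Z$ for every $x$. Indeed, the product $m$ is non-zero, and a point of infinite order has non-zero multiples arbitrarily close to $(0 : 1 : 0)$ in the compact group $\prod_{\ell \mid m} E(\Q_\ell)$.

Suppose that $\chi(x)$ holds in $D$. Then $Z \neq 0$ and $X/Z, Y/Z \in K_0$. The first equation shows that $Z$ is a unit of $K_0 D$, and hence so are all $x^2 + j$. If $x$ were transcendental over $K_0$, these $J$ units would be multiplicatively independent modulo $K_0^\ast$. So $x$ is algebraic.

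Let $\zeta_D$ be the conjunction of $\varphi^\flat$ and $\chi$. If $\zeta_D(x)$ holds in $D$, then $x - \phi(x)$ is an algebraic element of $\ker \phi$, by \eqref{ePhi}. A non-zero algebraic element of $D$ divides a non-zero integer, so it cannot lie in $\ker \phi$. Thus $x = \phi(x) \in \Z$. This proves Theorem \ref{tZero}. \qed

\subsection{Chebyshev polynomials}
We record a consequence for use in Section \ref{sGlue}. Define $V_m \in \Z[t]$ by $V_m(X + X^{-1}) = X^m + X^{-m}$. For polynomial rings, the next lemma goes back to Denef \cite{Den78}.

\begin{lemma}
\label{lCheb}
Let $D$ be a finitely generated domain of characteristic $0$, and let $t \in D$ with $t^2 \neq 4$. Then $\{(m, V_m(t)) : m \in \N\}$ is Diophantine over $D$.
\end{lemma}

\begin{proof}
First let $D_0$ be a finitely generated subring of $\Qbar$. Choose $\omega_1, \dots, \omega_h \in D_0$ that form a $\Q$-basis of $\Frac D_0$. Every $z \in D_0$ is determined by a relation $m_0 z = \sum_i m_i \omega_i$, with integers $m_i$ and $m_0 \neq 0$. By Theorem \ref{tZero} and the MRDP theorem, every recursively enumerable subset of $D_0^r$ is therefore Diophantine over $D_0$.

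Put $\Lambda := D[X]/(X^2 - tX + 1)$. Since $t^2 \neq 4$, this ring embeds in a product of at most two finitely generated domains of characteristic $0$. Hence $\Lambda^\ast$ is finitely generated \cite[Chapter 2, Section 7]{Lang}, and the homomorphisms $\Lambda \to \Qbar$ separate the elements of $\Lambda$.

We claim that finitely many of these homomorphisms are jointly injective on $\Lambda^\ast$. A unit $u$ of infinite order has infinite order in one of the domains. Some homomorphism then sends $u$ to an element that is not a root of unity. This is clear if $u$ is algebraic in that domain, and otherwise $u$ takes all but finitely many values in $\Qbar$. So we can lower the rank of the joint kernel until it is finite. Finitely many further homomorphisms make it trivial.

Let $\phi_1, \dots, \phi_r$ be as in the claim, and let $a, b \in D$ and $m \in \N$. Then $a + bX = X^m$ if and only if $a + bX \in \Lambda^\ast$ and
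$$
\phi_i(a) + \phi_i(b) \phi_i(X) = \phi_i(X)^m \qquad (1 \leq i \leq r).
$$
The $i$-th equation is a recursively enumerable condition on the image of $(a, b, m)$ in the quotient $\phi_i(D)$ of $D$. So all these conditions are Diophantine over $D$. Taking traces, $a + bX = X^m$ gives $V_m(t) = 2a + bt$.
\end{proof}

\section{Proof of Theorem \ref{tP}}
\label{sP}
\subsection{First steps}
Let $k$ be an algebraically closed field of characteristic $p$. Fix a function field $F/k$ in one variable of genus $g$, a finite set $S$ of its places and an integer $n \geq 1$. Let $q = p^e$ satisfy
\begin{equation}
\label{eq}
q > 8n(g + |S| + 4).
\end{equation}
Let $F'/F$ be any extension of degree at most $n$. Write $S'$ for the set of places above $S$, and $O'$ for the ring of functions in $F'$ that are regular outside $S'$. Our formulas will have coefficients in $\FF_q$ and will depend only on $q$.

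We shall use the following remark several times. For $z \in F' - k$, let $z(S')$ be the set of values of $z$ at the places of $S'$. Then $|z(S')| \leq n|S| < q/8$. If $\alpha \in k - z(S')$, all zeros of $z - \alpha$ lie outside $S'$.

\subsection{Frobenius orbits}
Definitions of Frobenius orbits by several simultaneous power conditions are known in fields of bounded genus; see Pasten \cite{Pasten} and \cite{PPV}. We need a version for bounded degree. The proof follows the pattern of Nevanlinna's theorem on shared values.

\begin{mydef}
Let $\Fr(x, y)$ assert that $x^q - x$ divides $y^q - y$, and that $(x - c)^{q - 2}(y - c)$ is a $(q - 1)$-th power for every $c \in \FF_q$.
\end{mydef}

\begin{lemma}
\label{lFr}
\begin{itemize}
\item[(i)] In every commutative $\FF_q$-algebra, $\Fr(x, x^{q^a})$ holds for all $x$ and all $a \geq 0$.
\item[(ii)] If $\Fr(x, y)$ holds in $O'$, then either $x, y \in k$, or $y = x^{q^a}$ for some $a \geq 0$.
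\end{itemize}
\end{lemma}

\begin{proof}
For $y = x^{q^a}$ we have $y^q - y = (x^q - x)^{q^a}$ and $y - c = (x - c)^{q^a}$. Since $q - 1$ divides $q - 2 + q^a$, this proves $(i)$.

For $(ii)$, suppose that $x$ and $y$ are not both constant. We first show that one of them is a $q^a$-th power of the other. Here we use only that $(y - c)/(x - c)$ is a $(q - 1)$-th power in $F'$ whenever $x \neq c$ and $y \neq c$. This condition is symmetric in $x$ and $y$.

Put $M := F(x, y)$. Write $x = x_0^{p^\alpha}$ and $y = y_0^{p^\beta}$, where $x_0, y_0 \in M$ are not $p$-th powers in $M$. If $x$ or $y$ is constant, we take the corresponding exponent $\alpha$ or $\beta$ to be $0$ instead. By symmetry we may assume that
$$
d := \deg_M x_0 \geq \deg_M y_0,
$$
so that $d \geq 1$. Applying \eqref{eCast} to both steps of $F \subseteq F(x_0) \subseteq M$ gives
$$
g(M) \leq n(g + 2d) \leq n(g + 2)d.
$$
The extension $M/k(x_0)$ is separable. By Riemann--Hurwitz, its ramification indices satisfy
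$$
\sum_{e_P \geq 2} e_P \leq 2 \sum_P (e_P - 1) \leq 2(2g(M) - 2 + 2d) \leq (4n(g + 2) + 4)d.
$$
The function $x_0^q - x_0$ has $qd$ zeros with multiplicity, and $y$ has at most $d$ distinct poles. Let $\mathcal{P}$ be the set of simple zeros of $x_0^q - x_0$ in $M$ that are not poles of $y$. Then \eqref{eq} gives
\begin{equation}
\label{eCount}
|\mathcal{P}| \geq (q - 4n(g + 2) - 5)d > (q/2 + 1)d.
\end{equation}

Let $P \in \mathcal{P}$ and put $c := x(P) \in \FF_q$, so that $v_P(x - c) = p^\alpha$. We claim that $y(P) = c$. If not, $(y - c)/(x - c)$ has valuation $-e' p^\alpha$ at a place of $F'$ above $P$, where $1 \leq e' \leq n$. This is not divisible by $q - 1$, a contradiction.

Choose $0 \leq j < e$ with $j \equiv \alpha - \beta \bmod e$. By the claim, $y_0 - x_0^{p^j}$ vanishes on $\mathcal{P}$. Its degree is at most $(q/p + 1)d$, so it is zero by \eqref{eCount}. Thus $y_0$ is not constant, and hence not a $p$-th power. This forces $j = 0$. Therefore $y_0 = x_0$ and $\alpha \equiv \beta \bmod e$, as desired.

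Finally, return to the original order of $x$ and $y$. Both are non-constant. If $x = y^{q^a}$ with $a > 0$, then $(y^q - y)^{q^a}$ divides $y^q - y$ in $O'$. This is impossible, because $y^q - y$ has a zero outside $S'$.
\end{proof}

\subsection{Powers of an arbitrary function}
\begin{mydef}
Let $\Pow(t, u)$ assert that $u = 1$, or that there exist $T_1, T_2, T, T', v, v'$ such that
\begin{enumerate}
\item[$(P1)$] $\Fr(t, T_1)$, $\Fr(T_1^q, T_2)$, $T = T_2^q$ and $\Fr(T, T')$;
\item[$(P2)$] $u^q - u$ divides $T_2 - T_1$;
\item[$(P3)$] $T - t$ divides $T' - t$;
\item[$(P4)$] $\Fr(v, v')$, $\Fr((t + 1)v, (T + 1)v')$ and $tv' = T'v$;
\item[$(P5)$] $T - t$ divides $u - v$.
\end{enumerate}
\end{mydef}

Condition $(P2)$ bounds the degree of $u$. Conditions $(P3)$ and $(P4)$ produce the exponent $(Q^m - 1)/(Q - 1)$, which is congruent to $m$ modulo $Q - 1$. This congruence also underlies \cite{Ph}.

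\begin{lemma}
\label{lPow}
\begin{itemize}
\item[(i)] In the polynomial ring $\FF_q[t]$, the formula $\Pow(t, t^m)$ holds for all $m \geq 0$.
\item[(ii)] If $\Pow(t, u)$ holds in $O'$ and $t \notin k$, then $u = ct^a$ with $c \in k^\ast$ and $a \in \Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, let $m \geq 1$ and $u = t^m$. The ring $\FF_q[t]/(u^q - u)$ is finite, so $u^q - u$ divides $t^{Q_2} - t^{Q_1}$ for some powers $Q_1 < Q_2$ of $q$. Put $Q := qQ_2$ and $N := (Q^m - 1)/(Q - 1)$, and take
$$
T_1 = t^{Q_1}, \quad T_2 = t^{Q_2}, \quad T = t^Q, \quad T' = t^{Q^m}, \quad v = t^N, \quad v' = t^{NQ}.
$$
All conditions hold by Lemma \ref{lFr}$(i)$, since $NQ + 1 = Q^m + N$ and $N \equiv m \bmod (Q - 1)$.

For $(ii)$, we may assume that $(P1)$--$(P5)$ hold. All degrees are taken in $F'$. By $(P1)$ and Lemma \ref{lFr}, we have $T_i = t^{Q_i}$, $T = t^Q$ and $T' = t^{Q'}$, for powers of $q$ with
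$$
Q_1 < Q_2, \qquad Q = qQ_2 \leq Q'.
$$

By $(P2)$ we have $u \neq 0$. If $u \notin k$, choose $\alpha \in \FF_q - u(S')$. Then $u - \alpha$ divides $T_2 - T_1$, and all its zeros lie outside $S'$. So in every case
\begin{equation}
\label{eDegu}
\deg u \leq \deg(T_2 - T_1) = (Q/q) \deg t.
\end{equation}

Let $\alpha \in \FF_Q - t(S')$. Evaluating $(P3)$ at a zero of $t - \alpha$ shows that $\alpha \in \FF_{Q'}$. There are more than $Q/2$ such $\alpha$, so $\FF_Q \subseteq \FF_{Q'}$. Hence $N := (Q' - 1)/(Q - 1)$ is an integer.

We claim that $v = ct^N$ for some $c \in k$. This is clear if $v = 0$. If $v \in k^\ast$, then $v' \in k$ by Lemma \ref{lFr}, which contradicts $tv' = t^{Q'}v$. So suppose that $v \notin k$. Then $v' = v^{Q_3}$ for a power $Q_3$ of $q$, and
\begin{equation}
\label{ev}
v^{Q_3 - 1} = t^{Q' - 1}.
\end{equation}
In particular $Q_3 > 1$. Let $P$ be a zero of $t + 1$. By \eqref{ev}, $v$ is a unit at $P$, so $(t + 1)v$ is not constant. The second condition in $(P4)$ now gives
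$$
(t + 1)^Q v^{Q_3} = (t + 1)^{Q_4} v^{Q_4}
$$
for a power $Q_4$ of $q$. Comparing valuations at $P$ yields $Q_4 = Q$, and then $Q_3 = Q$. The claim follows from \eqref{ev}.

Choose $a \equiv N \bmod (Q - 1)$ with $|a| \leq Q/2$. Let $\alpha \in \FF_Q^\ast - t(S')$. At each zero of $t - \alpha$, both $u - v$ and $t^N - t^a$ vanish to at least the order of $t - \alpha$. For $u - v$ this is $(P5)$, and for $t^N - t^a$ it follows from the choice of $a$. If $u \neq ct^a$, a count of zeros and \eqref{eDegu} therefore give
$$
(Q - 1 - q/8) \deg t \leq \deg(u - ct^a) \leq (Q/q + Q/2) \deg t.
$$
This is false, as $Q \geq q > 32$. Hence $u = ct^a$, and $c \neq 0$ because $u \neq 0$.
\end{proof}

\subsection{The final step}
Let $D$ and $n$ be as in Theorem \ref{tP}. We may assume that $D$ is infinite, as otherwise $(ii)$ is vacuous. Fix a transcendence basis $x_1, \dots, x_r$ of $\Frac D$ over $\FF_p$ and an algebraic closure $\Omega$ of $\Frac D$.

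Let $k_i$ be the algebraic closure of $\FF_p(x_j : j \neq i)$ in $\Omega$. The compositum $F_i := k_i \Frac D$ is a function field in one variable over $k_i$. Let $S_i$ be the finite set of its places at which some element of $D$ has a pole. We choose $q = p^e$ so that \eqref{eq} holds for every $(F_i, S_i)$.

Let $D'$ and $t$ be as in Theorem \ref{tP}$(ii)$, and embed $D'$ in $\Omega$ over $D$. By the exchange property, $t \notin k_i$ for some $i$. Put $k := k_i$ and $F' := k \Frac D'$. Then $[F' : F_i] \leq n$, and $D' \subseteq O'$ by integrality. So we obtain a homomorphism
\begin{equation}
\label{eToCurve}
D' \otimes \FF_q \to O'
\end{equation}
that is injective on $D'$ and sends $t$ to a non-constant function.

\begin{proof}[Proof of Theorem \ref{tP}]
By Theorem \ref{tPheidas}, we can compute a positive existential sentence $\sigma_f$ that is true in $(\N; 0, 1, +, \mid_p)$ if and only if $f$ is solvable in $\Z$. We may assume that its atomic formulas have the shapes below. Put $\tau := t^q - t$. Replace each variable $x$ by an unknown $u_x$ subject to $\Pow(\tau, u_x)$, and translate as follows:
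$$
\begin{array}{c | c | c | c}
x = 0 & x = 1 & x + y = z & x \mid_p y \\ \hline
u_x = 1 & u_x = \tau & u_x u_y = u_z & \Fr(u_x^{p^j}, u_y) \text{ for some } 0 \leq j < e.
\end{array}
$$
Over domains, the result is equivalent to a Diophantine formula $\varphi_f(t)$ over $\FF_q$. We set $\Phi_f := \varphi_f^\flat$.

If $\sigma_f$ is true, take $u_x = \tau^x$. By Lemma \ref{lFr}$(i)$, and Lemma \ref{lPow}$(i)$ with $\tau$ substituted for $t$, the formula $\varphi_f(t)$ holds in $\FF_q[t] = \Z[t] \otimes \FF_q$. This proves $(i)$.

Now suppose that $\Phi_f(t)$ holds in $D'$. By \eqref{eToCurve}, $\varphi_f(t)$ holds in $O'$ with $t \notin k$. Lemma \ref{lPow} shows that $u_x \in k^\ast \tau^{a_x}$ for a unique integer $a_x$. Since $\tau$ has a zero outside $S'$, we have $a_x \geq 0$. Each translated formula implies the original one for the integers $a_x$. For $\mid_p$ this follows from Lemma \ref{lFr}$(ii)$, where the constant case gives $a_x = a_y = 0$. Hence $\sigma_f$ is true.
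\end{proof}

The same reduction to curves gives the following lemma.

\begin{lemma}
\label{lSync}
Let $D$ be a finitely generated domain of characteristic $p$, and let $q$ be a sufficiently large power of $p$. For all $s, t \in D$ transcendental over $\FF_p$, the set $\{(s^{q^m}, t^{q^m}) : m \in \N\}$ is Diophantine over $D$.
\end{lemma}

\begin{proof}
Let $x \in D$ be transcendental. By \eqref{eToCurve} and Lemma \ref{lFr}, $\Fr^\flat(x, y)$ holds in $D$ if and only if $y = x^{q^m}$ for some $m \geq 0$.

The elements $t$ and $t + 1$ are multiplicatively independent, so one of them is independent of $s$. Replacing $t$ by $t + 1$ merely translates our set. We may thus assume that $s$ and $t$ are independent. Then $st$ is not a root of unity, so it is transcendental.

The conditions $\Fr^\flat(s, y)$, $\Fr^\flat(t, z)$ and $\Fr^\flat(st, yz)$ say that $y = s^{q^a}$, $z = t^{q^b}$ and $yz = (st)^{q^c}$ for some $a, b, c \geq 0$. Independence forces $a = b = c$.
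\end{proof}

\section{Proof of Theorem \ref{tMain3}}
\label{sGlue}
The graph of minimal primes, and the obstructions coming from finite fibre products and from derivations, are modelled on the first-order arguments in \cite{AKNS}. Recall that a finitely generated commutative ring is finite if all its quotients by prime ideals are finite.

\subsection{Necessity}
Suppose that a Diophantine formula $\varphi(x)$ over $R$ defines $\Z$.

Over a product of two rings, every Diophantine set is a product. Suppose that $R = R_1 \times R_2$ with $R_2 \neq 0$, where we may assume that $R_1$ has characteristic $0$. Then $\varphi$ holds at $(0, 1)$, which is not an integer. This proves $(a)$.

Suppose that $(b)$ fails. Then the nilradical of $R$ has an associated prime $\pp$ with $\pp \cap \Z = 0$. Choose a nilpotent element $\epsilon$ with annihilator $\pp$. Since $\epsilon \in \pp$, we have $\epsilon^2 = 0$. Put $D := R/\pp$.

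Denote ultrapowers along a non-principal ultrafilter on $\N$ by a star, and take $x \in {}^\ast\Z - \Z$. By \L o\'s's theorem, $\varphi$ defines ${}^\ast\Z$ in ${}^\ast R$. Let $R' \subseteq {}^\ast R$ be the $R$-algebra generated by $x$ and a tuple of witnesses for $\varphi(x)$. Write $r \mapsto \bar{r}$ for the map from $R'$ to the domain ${}^\ast D$, and $D'$ for its image.

The element $\bar{x}$ is transcendental over $D$, because a non-zero polynomial has finitely many integer roots. So there is a $D$-derivation $\partial$ of $\Frac D'$ with $\partial \bar{x} \neq 0$. As $D'$ is finitely generated, we may scale $\partial$ so that $\partial D' \subseteq D'$. Then
$$
R' \to {}^\ast R, \qquad r \mapsto r + \epsilon \, \partial \bar{r}
$$
is a well-defined homomorphism of $R$-algebras. Therefore $x + \epsilon \, \partial \bar{x}$ lies in ${}^\ast\Z$. It follows that $\epsilon \, \partial \bar{x} \in {}^\ast\Z \cap {}^\ast\pp = 0$. The annihilator of $\epsilon$ in ${}^\ast R$ is ${}^\ast\pp$, so $\partial \bar{x} = 0$. This is a contradiction.

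Suppose that $(c)$ fails. Split the minimal primes into two classes, with no adjacencies between them, such that each class contains a prime of residue characteristic $0$. Let $I_i$ be a high power of the product of the primes in the $i$-th class, so that $I_1 I_2 = 0$. By the Artin--Rees lemma, we may replace $I_1$ by a power and assume that $I_1 \cap I_2 = 0$. Moreover, $R/(I_1 + I_2)$ is finite and $I_i \cap \Z = 0$.

By the pigeonhole principle, the system underlying $\varphi$ has two solutions $\mathbf{z}_1, \mathbf{z}_2$ that are congruent modulo $I_1 + I_2$ and whose $x$-coordinates are distinct integers $m_1, m_2$. Choose $\mathbf{z}$ with $\mathbf{z} \equiv \mathbf{z}_i \bmod I_i$ for $i = 1, 2$. As $I_1 \cap I_2 = 0$, this is again a solution. Its $x$-coordinate is thus an integer $m$ with $m - m_i \in I_i \cap \Z = 0$. This gives $m_1 = m_2$, a contradiction.

\subsection{Sufficiency}
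Assume $(a)$, $(b)$ and $(c)$. For each pair of adjacent minimal primes, choose a prime $\qq$ that contains both and for which $R/\qq$ is infinite. Let $\mathcal{X}$ be the finite set consisting of these primes and of the minimal primes with infinite quotient. For each characteristic $p$ that occurs in $\mathcal{X}$, fix a power $q_p$ of $p$ for which Lemma \ref{lSync} holds in all the corresponding quotients.

\begin{mydef}
Let $\pp \in \mathcal{X}$. If $R/\pp$ has characteristic $0$, the only \emph{counter} at $\pp$ is the inclusion $\N \to R/\pp$. If $R/\pp$ has characteristic $p$, a \emph{counter} at $\pp$ is a map $m \mapsto t^{q_p^m}$ with $t \in R/\pp$ transcendental over $\FF_p$. Counters $c$ at $\pp$ and $c'$ at $\pp'$ are \emph{linked} if the set
$$
\{(x, x') \in R^2 : x \equiv c(m) \bmod \pp \text{ and } x' \equiv c'(m) \bmod \pp' \text{ for some } m \in \N\}
$$
is Diophantine over $R$.
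\end{mydef}

Being linked is symmetric. It is also transitive, because counters are injective. Any two counters at the same prime are linked, by Theorem \ref{tZero} or Lemma \ref{lSync}.

\begin{lemma}
\label{lLink}
Let $\pp \subseteq \qq$ be primes in $\mathcal{X}$. Every counter at $\pp$ is linked with every counter at $\qq$.
\end{lemma}

\begin{proof}
It suffices to find one linked pair. If both quotients have the same characteristic, any counter at $\qq$ lifts to a counter at $\pp$. These two are linked, since the image of the lift is Diophantine over $R/\pp$.

Otherwise, $R/\pp$ has characteristic $0$ and $R/\qq$ has characteristic $p$. Choose $t \in R/\pp$ whose image in $R/\qq$ is transcendental. Then $t^2 \neq 4$. By Lemma \ref{lCheb}, Theorem \ref{tZero} and the MRDP theorem, the set of pairs $(m, V_{q_p^m}(t))$ is Diophantine over $R/\pp$. The lemma follows from the congruence
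\[
V_{q_p^m}(t) \equiv t^{q_p^m} \bmod p. \qedhere
\]
\end{proof}

Let $I$ be the intersection of the minimal primes of residue characteristic $0$. By $(c)$ and Lemma \ref{lLink}, the counters at all these primes are linked. Hence the set $\N + I$, of elements that reduce to the same natural number at each of them, is Diophantine over $R$. Taking differences, so is $\Z + I$.

The ideal $I \otimes \Q$ is the nilradical of $R \otimes \Q$, which vanishes by $(b)$. As $I$ is finitely generated, there is an integer $N \geq 1$ with $NI = 0$. Thus $N\Z = N(\Z + I)$ is Diophantine. Finally, $(a)$ gives
$$
\Z = \{y + e_1 + \dots + e_N : y \in N\Z, \ e_i \in R, \ e_i^2 = e_i\}.
$$
This set is Diophantine over $R$, which proves Theorem \ref{tMain3}. \qed

\begin{thebibliography}{99}
\bibitem{ABHS} L. Alp\"oge, M. Bhargava, W. Ho and A. Shnidman. Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field. \emph{Invent. Math.} 243 (2026), 1129--1139.

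\bibitem{AKNS} M. Aschenbrenner, A. Kh\'elif, E. Naziazeno and T. Scanlon. The logical complexity of finitely generated commutative rings. \emph{Int. Math. Res. Not.} (2020), 112--166.

\bibitem{BB1} M. Bhargava and A. Burungale. A Diophantine definition of $\Z$ in $\Q$. arXiv:2611.16130.

\bibitem{BB2} M. Bhargava and A. Burungale. Hilbert's tenth problem over number fields. arXiv:2612.08971.

\bibitem{Braun} A. Braun. The nilpotency of the radical in a finitely generated PI ring. \emph{J. Algebra} 89 (1984), 375--396.

\bibitem{DPR} M. Davis, H. Putnam and J. Robinson. The decision problem for exponential diophantine equations. \emph{Ann. of Math.} 74 (1961), 425--436.

\bibitem{Den78} J. Denef. The Diophantine problem for polynomial rings and fields of rational functions. \emph{Trans. Amer. Math. Soc.} 242 (1978), 391--399.

\bibitem{Den80} J. Denef. Diophantine sets over algebraic integer rings. II. \emph{Trans. Amer. Math. Soc.} 257 (1980), 227--236.

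\bibitem{DL} J. Denef and L. Lipshitz. Diophantine sets over some rings of algebraic integers. \emph{J. London Math. Soc.} 18 (1978), 385--391.

\bibitem{Eis} K. Eisentr\"ager. \emph{Hilbert's tenth problem and arithmetic geometry.} PhD thesis, University of California, Berkeley, 2003.

\bibitem{GMO} A. Garreta, A. Miasnikov and D. Ovchinnikov. Studying the Diophantine problem in finitely generated rings and algebras via bilinear maps. Preprint, 2018.

\bibitem{KM} O. Kharlampovich and A. Myasnikov. Equations in algebras. \emph{Internat. J. Algebra Comput.} 28 (2018).

\bibitem{KP} P. Koymans and C. Pagano. Hilbert's tenth problem via additive combinatorics. arXiv:2412.01768.

\bibitem{Lang} S. Lang. \emph{Fundamentals of Diophantine geometry.} Springer, 1983.

\bibitem{Mar} C. Mart\'inez-Ranero. Diophantine definability from addition and divisibility over rings of $S$-integers. arXiv:2611.05687.

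\bibitem{Ma} Yu. Matiyasevich. The Diophantineness of enumerable sets. \emph{Dokl. Akad. Nauk SSSR} 191 (1970), 279--282.

\bibitem{McR} J. C. McConnell and J. C. Robson. \emph{Noncommutative Noetherian rings.} American Mathematical Society, 2001.

\bibitem{OAI} OpenAI. Hilbert's tenth problem over the rational numbers. Preprint, 2026.

\bibitem{Pasten} H. Pasten. Definability of Frobenius orbits and a result on rational distance sets. \emph{Monatsh. Math.} 182 (2017), 99--126.

\bibitem{PPV} H. Pasten, T. Pheidas and X. Vidaux. Uniform existential interpretation of arithmetic in rings of functions of positive characteristic. \emph{Invent. Math.} 196 (2014), 453--484.

\bibitem{Ph} T. Pheidas. An undecidability result for power series rings of positive characteristic. \emph{Proc. Amer. Math. Soc.} 99 (1987), 364--366.

\bibitem{PZ} T. Pheidas and K. Zahidi. Undecidable existential theories of polynomial rings and function fields. \emph{Comm. Algebra} 27 (1999), 4993--5010.

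\bibitem{Poonen} B. Poonen. Using elliptic curves of rank one towards the undecidability of Hilbert's tenth problem over rings of algebraic integers. In \emph{Algorithmic number theory (ANTS-V)}, Springer, 2002, 33--42.

\bibitem{Shir} A. I. Shirshov. On rings with identity relations. \emph{Mat. Sb.} 43 (1957), 277--283.

\bibitem{Shl} A. Shlapentokh. \emph{Hilbert's tenth problem: Diophantine classes and extensions to global fields.} Cambridge University Press, 2007.

\bibitem{Sti} H. Stichtenoth. \emph{Algebraic function fields and codes.} Second edition, Springer, 2009.
\end{thebibliography}

\end{document}
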